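\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\hf}{\mathcal{H}_f}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}
\title{Separating Haemers' bound from its fractional version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bukh and Cox showed that the fractional Haemers bound of a graph can be smaller than both the theta function and Haemers' bound over every field. We show that the gap can be polynomial: over any field there are $N$-vertex graphs whose fractional Haemers bound is $N^{o(1)}$, while Haemers' bound is at least $N^{1/8-o(1)}$ over every field. In characteristic zero we raise the exponent to $1/2$. We also show that in characteristic zero the limit of Haemers' bound along strong powers can be exponentially larger than the fractional bound. This gives a negative answer to a question of Bukh and Cox.
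\end{abstract}

\maketitle

\section{Introduction}

The \emph{strong power} $G^{\boxtimes n}$ of a graph $G$ has vertex set $V(G)^n$, and two distinct tuples are non-adjacent when some coordinate holds two distinct non-adjacent vertices of $G$. The \emph{Shannon capacity} is $\Theta(G)=\lim_n\alpha(G^{\boxtimes n})^{1/n}$. The classical upper bounds on it are the theta function $\vartheta(G)$ of Lov\'asz~\cite{lovasz} and the rank bound $\ham(G;\F)$ of Haemers~\cite{haemers78,haemers79}, also called the minrank of $G$ over the field $\F$.

Blasiak~\cite{blasiak} and Bukh and Cox~\cite{bc} introduced a fractional version $\hf(G;\F)$ of the rank bound, whose definition we recall in Section~\ref{sec:defn}. It satisfies
\begin{equation}\label{eq:chain}
\Theta(G)\leq\hf(G;\F)\leq\lim_{n\to\infty}\ham(G^{\boxtimes n};\F)^{1/n}\leq\ham(G;\F).
\end{equation}
For each $\F$ of nonzero characteristic, Bukh and Cox~\cite[Theorem 2]{bc} found a graph for which $\hf(G;\F)$ is less than both $\vartheta(G)$ and $\ham(G;\F')$, whatever the field $\F'$. The margin that they proved over $\ham$ is less than $1$. They asked whether the ratio can be arbitrarily large, and whether the middle inequality in~\eqref{eq:chain} is always an equality.

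The difficult case is $\F'=\F$, since a change of characteristic alone can produce very large gaps~\cite{ls}. Here the best separation that we know of comes from the topological bounds of Haviv~\cite{haviv} and of Alishahi and Meunier~\cite{am}. By~\cite{am}, the complement of the Kneser graph on the $m$-subsets of $[3m]$ has $\ham\geq m/2$ over every field, whereas $\hf\leq3$. This gives an unbounded ratio, though only a logarithmic one in the number of vertices. We obtain a polynomial ratio.

\begin{theorem}\label{thm:all}
For every field $\F$ there are $c,C>0$ such that for all large $N$ some $N$-vertex graph $G$ satisfies
\[
\hf(G;\F)\leq\exp\bigl(C\log^{3/4}N\bigr)\qquad\text{and}\qquad\ham(G;\F')\geq\frac{cN^{1/8}}{\sqrt{\log N}}\quad\text{for every field $\F'$.}
\]
If $\F$ has nonzero characteristic, we may also require that $\vartheta(G)\geq c\sqrt N$.
\end{theorem}

\begin{cor}\label{cor:ratio}
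For every field $\F$ and all large $N$ there is an $N$-vertex graph $G$ with
\[
\hf(G;\F)\leq N^{-\delta}\min\{\ham(G;\F'),\vartheta(G)\}\quad\text{for every field $\F'$.}
\]
Here $\delta=1/8-o(1)$ if $\F$ has nonzero characteristic, and $\delta=1/100$ otherwise.
\end{cor}

\textbf{Remark.} The bound of Hu, Tamo and Shayevitz~\cite{hts} is the least cost of a fractional cover of $G$ by induced subgraphs, where a subgraph costs its Haemers bound. By greedy covering, it is within a factor $1+\log N$ of $\ham(G;\F)$. So Theorem~\ref{thm:all} separates $\hf$ from that bound as well.

\medskip
The gap for Kneser graphs disappears on passing to powers. The next result exhibits a gap that does not, and so answers the second question in the negative.

\begin{theorem}\label{thm:powers}
Let $k\geq512$ be a power of two. There is an explicit graph $G_k$ such that, for every field $\F$ of characteristic zero and every $n\geq1$,
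\[
\hf(G_k;\F)\leq2k\qquad\text{and}\qquad\ham(G_k^{\boxtimes n};\F)^{1/n}>e^{k/25}.
\]
\end{theorem}

Random subgraphs of these powers give a better exponent than Theorem~\ref{thm:all} in characteristic zero.

\begin{theorem}\label{thm:sqrt}
For all large $N$ there is an $N$-vertex graph $G$ such that $\hf(G;\F)\leq N^{o(1)}$ and $\ham(G;\F)\geq N^{1/2-o(1)}$ for every field $\F$ of characteristic zero.
\end{theorem}

The graph $G_k$ is built on the \emph{shifted equality} problem, with which Anselm, Kundu, Lalonde and Nayak~\cite{akln} recently separated one-way quantum communication with and without entanglement. One step of our proof is theirs, as indicated in Lemma~\ref{lem:mix}. Their lower bound concerns measurements on a Hilbert space and one instance of the problem. We have to handle matrices with no positivity at all, and arbitrarily high powers.

Section~\ref{sec:defn} sets up a common language for the two constructions and proves a counting lemma. Section~\ref{sec:all} contains the proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor:ratio}, and Section~\ref{sec:powers} those of Theorems~\ref{thm:powers} and~\ref{thm:sqrt}. Section~\ref{sec:conclusion} lists what remains open, notably the analogue of Theorem~\ref{thm:powers} in nonzero characteristic.

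\section{Haemers' bound and arrangements of subspaces}\label{sec:defn}

A \emph{$d$-representation} of $G$ over $\F$ is a matrix $M$ made of $d\times d$ blocks $M_{xx'}$, for $x,x'\in V(G)$, such that $M_{xx}=I$, and $M_{xx'}=0$ when $x,x'$ are distinct and non-adjacent. The least rank of a $1$-representation is $\ham(G;\F)$. The infimum of $\rank(M)/d$ over all $d$ and all $d$-representations is $\hf(G;\F)$.

None of $\ham$, $\hf$, $\vartheta$ increases on passing to an induced subgraph. Direct sums and tensor products of representations show that $\hf$ is subadditive under disjoint unions and that $\hf(G^{\boxtimes n};\F)\leq\hf(G;\F)^n$. Enlarging the field cannot increase $\hf$. A finite extension does not change it, because each entry can be replaced by the matrix of multiplication by that entry.

\begin{obs}\label{obs:idem}
Let $E_x\in\F^{n\times n}$, for $x\in V(G)$, be idempotents of rank $d\geq1$ such that $E_xE_{x'}=0$ whenever $x,x'$ are distinct and non-adjacent. Then $\hf(G;\F)\leq n/d$.
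\end{obs}

Indeed, write $E_x=B_xA_x^T$ with $A_x^TB_x=I_d$, and take $M_{xx'}=A_x^TB_{x'}$.

\subsection{Conflict graphs}
A \emph{label} on a finite set $Y$ is a pair $(S,T)$ of disjoint subsets of $Y$. The \emph{conflict graph} of a family of labels $(S_x,T_x)_{x\in V}$ has vertex set $V$, and distinct $x,x'$ are \emph{non-adjacent} exactly when $S_x\cap T_{x'}$ or $S_{x'}\cap T_x$ is nonempty. Its $n$th strong power is a conflict graph with labels on $[n]\times Y$, obtained by taking disjoint unions of labels.

An \emph{arrangement} in $\F^R$ is a family of subspaces $(W_y)_{y\in Y}$. It \emph{accepts} the label $(S,T)$ if
\[
\bigcap_{y\in S}W_y\not\subseteq\sum_{y\in T}W_y.
\]
Equivalently, there are a vector $a$ lying in each $W_y$ with $y\in S$, and a linear functional $b$ vanishing on each $W_y$ with $y\in T$, such that $b(a)=1$.

\begin{obs}\label{obs:arr}
\leavevmode
\begin{enumerate}
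\item If $G$ is a conflict graph and $\ham(G;\F)\leq R$, then some arrangement in $\F^R$ accepts the labels of all its vertices.
\item If an arrangement in $\F^R$ accepts $(S_1,T_1),\dots,(S_m,T_m)$, and $S_i\cap T_j\neq\emptyset$ for all $i\neq j$, then $m\leq R$.
\end{enumerate}
\end{obs}

For (1), factor a $1$-representation as $M_{xx'}=b_x(a_{x'})$ with $a_{x'}\in\F^R$, and let $W_y=\Span\{a_x:y\in S_x\}$. For (2), the witnesses of acceptance make $(b_j(a_i))_{i,j}$ an identity matrix.

\subsection{Counting arrangements}
Counting zero patterns is a familiar way of bounding minrank from below~\cite{abgmm}. What matters in the next lemma is that the exponent involves $|Y|$ and not the number of labels. The argument is that of R\'onyai, Babai and Ganapathy~\cite{rbg}, in the form that Nelson~\cite{nelson} used to treat all fields at once.

\begin{lemma}\label{lem:count}
Fix a family of $L$ labels on $Y$. As $\F$ ranges over all fields and $(W_y)$ over all arrangements in $\F^R$, the subfamily of accepted labels takes at most $(7LR)^{|Y|R^2+2}$ values.
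\end{lemma}
\begin{proof}
Write $W_y=\ker X_y=\operatorname{im}(I-X_y)$ with $X_y$ idempotent. For a label $(S,T)$, let $A$ be the matrices $X_y$, $y\in S$, stacked vertically, and let $B$ be the matrices $I-X_y$, $y\in T$, placed side by side. The label is accepted exactly when $R-\rank A>\rank B-\rank AB$. So the accepted subfamily is determined by the ranks of $3L$ matrices, each rank being at most $R$. The entries of these matrices are integer polynomials in the $m=|Y|R^2$ entries of the $X_y$. They have degree at most $2$, and the absolute values of the coefficients of each sum to at most $2R$.

Suppose that $P$ lists of ranks occur. For each such list $\pi$, fix a field and a point $X^\pi$ realizing it. From each of the $3L$ matrices choose a largest minor that is nonzero at $X^\pi$, and let $g_\pi$ be the product of these minors, regarded as an integer polynomial. It has degree at most $6LR$, and its coefficients are at most $K=(2R^2)^{3LR}$ in absolute value.

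If $g_{\pi'}(X^\pi)\neq0$, then $\pi'\leq\pi$ coordinatewise. Hence no nonempty signed sum of distinct $g_\pi$ is zero: evaluate it at $X^\pi$ for a minimal $\pi$ that appears. The $2^P$ subset sums of the $g_\pi$ are therefore distinct, and so
\[
2^P\leq(2PK+1)^{(6LR+1)^m}.
\]
Since $P\leq(R+1)^{3L}\leq K$, we get $P\leq(7LR)^m\log_2(3K^2)\leq(7LR)^{m+2}$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor:ratio}}\label{sec:all}

We construct a family of conflict graphs that all have small $\hf$. The family is so large that, by Lemma~\ref{lem:count}, most of its members have large $\ham$.

Fix $\F$, and let $p\in\{3,5\}$ differ from its characteristic. After a finite extension we may assume that $\F$ contains a primitive $p$th root of unity $\omega$. Implied constants in this section may depend on $\F$.

\subsection{Equations with matrix solutions}
We begin with a system of equations that can be solved in matrices but not in scalars. The prototype is the magic square of Mermin and Peres~\cite{mermin,peres}, which Arkhipov~\cite{arkhipov} recast in terms of graphs. Unitary examples for odd $p$ were found recently in~\cite{ddz,frembs}, and~\cite{frembs} also works with formal sums of bases. We need an example over $\F$, but we do not need unitarity, and this allows a short proof.

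\begin{lemma}\label{lem:magic}
There are a graph $K$ on a vertex set $[m]$, elements $\lambda_1,\dots,\lambda_m\in\Z_p$ with sum $1$, and matrices $U_{ij}=U_{ji}^{-1}\in\F^{p\times p}$ for $ij\in E(K)$, such that
\begin{enumerate}
\item $U_{ij}^p=I$, and the matrices on edges with a common endpoint commute;
\item $\prod_{j:ij\in E(K)}U_{ij}=\omega^{\lambda_i}I$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{frame} is a set of $p$ rank-one idempotents in $\F^{p\times p}$ whose pairwise products are zero; their sum is then $I$. We claim that no function $\mu$ from the rank-one idempotents to $\Z_p$ has sum $1$ on every frame.

Suppose that $\mu$ does. For a vector $a$ and a functional $b$ with $b(a)=1$, write $[a,b]$ for the idempotent $v\mapsto b(v)a$. Fix $b\neq0$, and for $u\in\ker b$ put $\delta(a,u)=\mu[a+u,b]-\mu[a,b]$. Let $u\neq0$, and let $c$ be a functional with $c(u)=1$ and $c(a)=0$. Then
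\[
[a,b]+[u,c]=[a+u,b]+[u,c-b],
\]
and the same $p-2$ idempotents complete either pair to a frame. Thus $\delta(a,u)=\mu[u,c]-\mu[u,c-b]$. If $a'-a\in\ker b\setminus\F u$, then a single $c$ works for both $a$ and $a'$, so $\delta(a,u)=\delta(a',u)$. As $\dim\ker b\geq2$, it follows that $\delta(a,u)$ does not depend on $a$. It is therefore additive in $u$, whence $\delta(a,u)=p\,\delta(a,u/p)=0$.

So $\mu$ agrees on idempotents with the same kernel. By transposition, it agrees on idempotents with the same image. Any two one-dimensional subspaces have a common complement, so $\mu$ is constant. But then its sum on a frame is $0$, which proves the claim.

By linear algebra over $\Z_p$, the claim yields finitely many frames $B$ and coefficients $\lambda_B\in\Z_p$ such that $\sum_B\lambda_B=1$, while $\sum_{B\ni E}\lambda_B=0$ for every rank-one idempotent $E$. Let $K$ be the incidence graph of these frames and their elements. Put $\lambda_E=0$, and $U_{BE}=I+(\omega^{\lambda_B}-1)E$ for $E\in B$. The product at $B$ is $\omega^{\lambda_B}I$, and the product at $E$ is $I$.
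\end{proof}

Next we turn this single system into one whose right-hand sides are arbitrary. Let $q>m$ be a prime, and put $u_i=(1,i,i^2,i^3)\in\F_q^4$ for $i\in[m]$. Any four of these vectors are linearly independent. Let $\cL$ be the set of affine lines in $\F_q^4$ whose direction is one of the $u_i$.

\begin{lemma}\label{lem:lines}
For every $\tau\colon\F_q^4\to\Z_p$ there are square matrices $(P_\ell)_{\ell\in\cL}$ over $\F$, all of one size, such that
\begin{enumerate}
\item $P_\ell^p=I$, and $P_\ell$ commutes with $P_{\ell'}$ whenever $\ell$ and $\ell'$ meet or are parallel;
\item $\prod_{\ell\ni z}P_\ell=\omega^{\tau(z)}I$ for every $z\in\F_q^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $\tau$ for which this holds are closed under translation, and tensor products show that they are closed under addition. So let $\tau$ be the indicator function of the origin. For a line $\ell$ of direction $u_i$, let $P_\ell$ be the product of the $U_{ij}$ over those edges $ij$ with $\ell\subseteq\Span(u_i,u_j)$. Then $P_\ell^p=I$, and parallel lines receive commuting matrices. Note that for any $z\in\ell$, the condition on $j$ is equivalent to $z\in\Span(u_i,u_j)$.

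The lines through the origin receive the scalars $\omega^{\lambda_i}$, whose product is $\omega$. Now let $z\neq0$. Any two edges $ij$ with $z\in\Span(u_i,u_j)$ share an endpoint, so their matrices commute. Each such edge contributes $U_{ij}$ to one line through $z$ and $U_{ji}$ to another. Hence the $P_\ell$ with $\ell\ni z$ commute and have product $I$.
\end{proof}

\subsection{The graphs}
Let $q$ be a large prime, let $s=\lceil(4\log q)^{1/4}\rceil$, and consider the box $Z=[s]^4\subseteq\F_q^4$. Let $\cL_Z$ consist of the lines of $\cL$ that meet $Z$, and put $r=|\cL_Z|$. A line of direction $u_i$ that meets $Z$ contains a point $z\in Z$ with $z-u_i\notin Z$. Hence
\[
|Z|=s^4,\qquad r=O(s^3).
\]
On the box, then, Lemma~\ref{lem:lines} solves many more equations than it has unknowns.

For $\ell\in\cL_Z$, let $\tilde\ell\leq\F_q^5$ be the two-dimensional span of $\{(1,z):z\in\ell\}$. If $\tilde\ell\cap\tilde\ell'\neq0$, then $\ell$ and $\ell'$ meet or are parallel. As $q>r^2$, some vector lies in none of the proper subspaces $\tilde\ell+\tilde\ell'$. Let $\pi\colon\F_q^5\to\F_q^4$ be the quotient by that vector, so that $\pi$ is injective on each $\tilde\ell+\tilde\ell'$. Put $v_z=\pi(1,z)$ for $z\in Z$, and $V_\ell=\pi(\tilde\ell)$. Then $0\neq v_z\in V_\ell$ whenever $z\in\ell$, and
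\begin{equation}\label{eq:skew}
V_\ell\cap V_{\ell'}\neq0\quad\Longrightarrow\quad\text{$\ell$ and $\ell'$ meet or are parallel.}
\end{equation}

Given $\sigma\colon\F_q^4\times Z\to\Z_p$, define the graph $G_\sigma$ on $\F_q^4$ as follows. Two vertices $x,x'$ are non-adjacent exactly when
\begin{equation}\label{eq:nonedge}
x-x'\in\F_qv_z\quad\text{and}\quad\sigma(x,z)\neq\sigma(x',z)\qquad\text{for some $z\in Z$.}
\end{equation}

\begin{prop}\label{prop:upper}
For every $\sigma$ we have $\hf(G_\sigma;\F)\leq p^r$.
\end{prop}
\begin{proof}
For each $w\in\F_q^4$, take matrices $P^w_\ell$ from Lemma~\ref{lem:lines} for a function $\tau$ that equals $\sigma(w,\cdot)$ on $Z$. We work in a tensor product that has one factor for each $w$, on which the $P_\ell^w$ act. It also has one factor $\F^p$ for each $\ell\in\cL_Z$ and each coset $C$ of $V_\ell$, on which an operator $D_{\ell,C}$ acts as $\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$. All these operators act as the identity on the other factors. For $x\in\F_q^4$ and $\ell\in\cL_Z$, set
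\[
A_\ell(x)=D_{\ell,x+V_\ell}\prod_{w\in(x+V_\ell)\setminus\{x\}}P_\ell^w.
\]

Fix $x$. The factor of $w$ is involved in both $A_\ell(x)$ and $A_{\ell'}(x)$ only if $0\neq w-x\in V_\ell\cap V_{\ell'}$. In that case $P_\ell^w$ and $P_{\ell'}^w$ commute by~\eqref{eq:skew}. So the $r$ operators $A_\ell(x)$ commute, and their $p$th powers are $I$. Let
\[
E_x=\prod_{\ell\in\cL_Z}\Bigl(\frac1p\sum_{j=0}^{p-1}A_\ell(x)^j\Bigr)
\]
be the idempotent onto their common fixed space. To find its rank, diagonalize simultaneously the $r$ products of $P$'s that appear in the $A_\ell(x)$. For each joint eigenvector, exactly one of the $p^r$ choices of eigenvalues of the $D_{\ell,x+V_\ell}$ gives a fixed vector. So the rank of $E_x$ is $p^{-r}$ times the dimension of the space.

For $z\in Z$ let $T_z(x)=\prod_{\ell\ni z}A_\ell(x)$, so that $E_xT_z(x)=T_z(x)E_x=E_x$. Restoring the omitted terms $w=x$ multiplies $T_z(x)$ by $\prod_{\ell\ni z}P_\ell^x=\omega^{\sigma(x,z)}I$. That is,
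\[
\omega^{\sigma(x,z)}T_z(x)=\prod_{\ell\ni z}\Bigl(D_{\ell,x+V_\ell}\prod_{w\in x+V_\ell}P_\ell^w\Bigr).
\]
The right-hand side does not change when a multiple of $v_z$ is added to $x$. So if $x,x',z$ are as in~\eqref{eq:nonedge}, then $\omega^{\sigma(x,z)}T_z(x)=\omega^{\sigma(x',z)}T_z(x')$. Multiplying by $E_x$ on the left and by $E_{x'}$ on the right shows that $E_xE_{x'}=0$. Observation~\ref{obs:idem} completes the proof.
\end{proof}

\begin{prop}\label{prop:lower}
There is $c>0$ such that, for every large prime $q$, some $\sigma$ satisfies $\ham(G_\sigma;\F')>c\sqrt{q/\log q}$ for all fields $\F'$.
\end{prop}
\begin{proof}
Let $Y$ be the set of triples $(z,C,j)$, where $z\in Z$, $C$ is a coset of $\F_qv_z$, and $j\in\Z_p$. Thus $|Y|=O(q^3\log q)$. For $x\in\F_q^4$ and $\tau\colon Z\to\Z_p$, define the label
\[
S_{x,\tau}=\{(z,x+\F_qv_z,\tau(z)):z\in Z\},\qquad T_{x,\tau}=\{(z,x+\F_qv_z,j):z\in Z,\ j\neq\tau(z)\}.
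\]
There are $L=q^4p^{|Z|}=q^{O(1)}$ of these, and $G_\sigma$ is the conflict graph of those with $\tau=\sigma(x,\cdot)$.

Let $R=\lfloor c\sqrt{q/\log q}\rfloor$, and choose $\sigma$ uniformly at random. By Observation~\ref{obs:arr}(2), an arrangement in dimension $R$ accepts at most $R$ of the $p^{|Z|}\geq q^4$ labels belonging to any one $x$. So it accepts all the labels of $G_\sigma$ with probability at most $(R/q^4)^{q^4}\leq q^{-q^4}$. By Lemma~\ref{lem:count}, the number of possible accepted subfamilies, over all fields, is $q^{O(c^2q^4)}$. If $c$ is small, then for some $\sigma$ no arrangement accepts all the labels of $G_\sigma$. Now apply Observation~\ref{obs:arr}(1).
\end{proof}

\subsection{The theta function}
To make $\vartheta$ large we add a symplectic graph. Such graphs were used by Haemers~\cite{haemers78} and Peeters~\cite{peeters}; we include the short calculation.

\begin{lemma}\label{lem:theta}
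If $\F$ has characteristic $p_0>0$ and $h\geq1$, then some graph $J$ on $n=p_0^{2h}$ vertices has $\ham(J;\F)\leq1+(2h)^{p_0-1}$ and $\vartheta(J)\geq\sqrt n/2$.
\end{lemma}
\begin{proof}
Join distinct $x,x'\in\F_{p_0}^{2h}$ when $\langle x,x'\rangle=0$, for a nondegenerate alternating form. The matrix $\bigl(1-\langle x,x'\rangle^{p_0-1}\bigr)$ gives the bound on $\ham$.

Let $C_j$ be the Hermitian matrix with entries $\exp(2\pi ij\langle x,x'\rangle/p_0)$. Then $C_0\succeq0$, and $C_j^2=nI$ for $0<j<p_0$. The complement of $J$ has adjacency matrix $A=C_0-p_0^{-1}\sum_{j=0}^{p_0-1}C_j$. So $(A+\sqrt nI)/n^{3/2}$ is positive semidefinite, has trace $1$, and vanishes on the edges of $J$. By~\cite{lovasz}, $\vartheta(J)$ is at least the sum of the entries of any such matrix. Here this sum is $1+(1-1/p_0)(n-1)/\sqrt n\geq\sqrt n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
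Choose a prime $q$ with $N/32\leq q^4\leq N/2$, and take $G_\sigma$ from Proposition~\ref{prop:lower}. By Proposition~\ref{prop:upper}, $\hf(G_\sigma;\F)\leq\exp(O(\log^{3/4}N))$. If $\F$ has nonzero characteristic, add a disjoint copy of the largest graph from Lemma~\ref{lem:theta} that has at most $N/2$ vertices. Finally, add a disjoint clique to bring the number of vertices to $N$. These additions increase $\hf$ by at most $(\log N)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Only characteristic zero remains. Haemers~\cite{haemers79} showed that the complement $S$ of the Schl\"afli graph, on $27$ vertices, has $\ham(S;\Q)\leq7$ and $\vartheta(S)=9$. In the preceding proof, use $S^{\boxtimes j}$ with $j=\lfloor\frac19\log_9N\rfloor$ in place of the symplectic graph. Since $\vartheta$ is multiplicative~\cite{lovasz}, the resulting graph has $\min\{\ham(G;\F'),\vartheta(G)\}\geq9^j$, while $\hf(G;\F)\leq7^j+N^{o(1)}$. It remains to note that $(1-\log_97)/9>1/100$.
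\end{proof}

\section{Proofs of Theorems~\ref{thm:powers} and~\ref{thm:sqrt}}\label{sec:powers}

Let $\Omega$ be a vector space over $\F_2$ with $k\geq512$ elements. Let $q$ be the least prime exceeding $e^{205k^3}$, and put $\Gamma=\mathrm{SL}_4(\F_q)$ and $\Lambda=\Gamma^\Omega$. The vertices of $G_k$ are the pairs $x=(f,g)\in\Lambda^2$. For $s\in\Omega$, define $y_s(x)\in\Lambda$ by
\[
y_s(x)(t)=f(t)g(t+s)\qquad(t\in\Omega).
\]
Two vertices $x,x'$ are non-adjacent exactly when $y_s(x)=-y_s(x')$ for some $s$. So $G_k$ is the conflict graph of the following labels on $\Omega\times\Lambda$:
\[
S_x=\{(s,y_s(x)):s\in\Omega\},\qquad T_x=\{(s,-y_s(x)):s\in\Omega\}.
\]
Note that $T_{(f,g)}=S_{(-f,g)}$.

\begin{prop}\label{prop:small}
We have $\hf(G_k;\Q)\leq2k$.
\end{prop}
\begin{proof}
Let $\rho\colon\Gamma\to\mathrm{GL}_d(\Q)$ be a representation with $\rho(-I)=-I$, such as the action on odd functions $\Gamma\to\Q$. For $x=(f,g)$ and $x'=(f',g')$, put
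\[
M_{xx'}=\frac1{2k}\sum_{t\in\Omega}\Bigl(\rho(f(t))^{-1}\rho(f'(t))+\rho(g(t))\rho(g'(t))^{-1}\Bigr).
\]
Then $M_{xx}=I$ and $\rank M\leq2kd$. If $y_s(x)=-y_s(x')$, then $g(t+s)g'(t+s)^{-1}=-f(t)^{-1}f'(t)$ for every $t$, and the terms of $M_{xx'}$ cancel in pairs.
\end{proof}

The lower bound takes three steps. We replace an arrangement by orthogonal projections whose average is small. We show that the $y_s(x)$ look independent to a certain class of tests. Finally, we use such tests to show that the projections of a vertex rarely have a common fixed vector.

\subsection{From subspaces to projections}
The first lemma is a version for subspaces of the isotropic position of Barthe~\cite{barthe} and Forster~\cite{forster}. Below, $\E_y$ denotes the average over $y\in Y$.

\begin{lemma}\label{lem:forster}
Suppose that an arrangement $(W_y)$ in $\C^D$ satisfies
\begin{equation}\label{eq:stable}
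\E_y\dim(U\cap W_y)\leq\tfrac12\dim U\qquad\text{for every subspace $U$.}
\end{equation}
Then, after an invertible linear map, the orthogonal projections $\Pi_y$ onto the $W_y$ satisfy $\E_y\Pi_y\preceq\frac35I$.
\end{lemma}
\begin{proof}
Let the columns of $C_y$ be a basis of $W_y$. For Hermitian $A$ with $0\prec A\preceq I$, put
\[
\phi(A)=\tfrac35\log\det A-\E_y\log\det(C_y^*AC_y).
\]
We first show that $\phi$ attains its supremum. Write the members of a maximizing sequence as $A=V\operatorname{diag}(e^{-\tau_1},\dots,e^{-\tau_D})V^*$, with $V$ unitary and $\tau_1\geq\dots\geq\tau_D\geq0$. We may assume that $V$ converges to some $V_\infty$. Let $U_j$ be the span of the first $j$ columns of $V_\infty$, and let $J_y=\{j:W_y\cap U_j\neq W_y\cap U_{j-1}\}$. The rows of $V_\infty^*C_y$ indexed by $J_y$ form an invertible matrix. So, far enough along the sequence, the Cauchy--Binet formula gives
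\[
\log\det(C_y^*AC_y)\geq-\sum_{j\in J_y}\tau_j-O(1).
\]
By~\eqref{eq:stable}, $\E_y|J_y\cap[j]|\leq j/2$ for all $j$, and summation by parts gives $\E_y\sum_{j\in J_y}\tau_j\leq\frac12\sum_j\tau_j$. Hence $\phi(A)\leq O(1)-\frac1{10}\sum_j\tau_j$. The $\tau_j$ therefore stay bounded, and a maximizer $A$ exists.

Let $\Pi_y=A^{1/2}C_y(C_y^*AC_y)^{-1}C_y^*A^{1/2}$ be the orthogonal projection onto $A^{1/2}W_y$. For $B\succeq0$ and small $\epsilon\geq0$, the matrix $A^{1/2}(I-\epsilon B)A^{1/2}$ is in the domain of $\phi$. Differentiating at $\epsilon=0$ gives $\E_y\tr(\Pi_yB)\leq\frac35\tr B$, as required.
\end{proof}

An arrangement need not satisfy~\eqref{eq:stable}, but it can be cut in two, in the manner of a Harder--Narasimhan filtration.

\begin{lemma}\label{lem:proj}
Suppose that an arrangement in $\C^R$ accepts the labels $(S_x,T_x)$ for all $x\in X$. Then there are orthogonal projections $(\Pi_y)_{y\in Y}$ in dimension at most $R$, with $\E_y\Pi_y\preceq\frac35I$, for which one of the following holds:
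\begin{enumerate}
\item for at least half of the $x\in X$, the $\Pi_y$ with $y\in S_x$ fix a common nonzero vector;
\item for at least half of the $x\in X$, the $\Pi_y$ with $y\in T_x$ fix a common nonzero vector.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_0$ maximize $\E_y\dim(U\cap W_y)-\frac12\dim U$ among subspaces $U\leq\C^R$. Let $W_y'$ be the image of $W_y$ in $\C^R/U_0$, and let $W_y''$ be the annihilator of $U_0\cap W_y$ in $U_0^*$. For $U\geq U_0$ we have
\[
\dim\bigl((U/U_0)\cap W_y'\bigr)=\dim(U\cap W_y)-\dim(U_0\cap W_y).
\]
For $U\leq U_0$, with annihilator $U^\perp\leq U_0^*$, we have
\[
\dim(U^\perp\cap W_y'')=\dim U^\perp-\dim(U_0\cap W_y)+\dim(U\cap W_y).
\]
By the choice of $U_0$, both $(W_y')$ and $(W_y'')$ satisfy~\eqref{eq:stable}.

Let $a,b$ witness the acceptance of $(S_x,T_x)$. If $a\notin U_0$, then the image of $a$ is a nonzero vector lying in $W_y'$ for all $y\in S_x$. If $a\in U_0$, then $b|_{U_0}$ is a nonzero vector lying in $W_y''$ for all $y\in T_x$. Apply Lemma~\ref{lem:forster} to the arrangement belonging to the more frequent case.
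\end{proof}

\subsection{Mixing}
Let $\mu$ be the distribution of $(y_s(x))_{s\in\Omega}\in\Lambda^\Omega$ for a uniformly random vertex $x$, and let $\upsilon$ be the uniform distribution on $\Lambda^\Omega$. We think of an element of $(\Lambda^\Omega)^m$ as an array $(y_{i,s})$ with rows $i\in[m]$ and columns $s\in\Omega$. A \emph{product test} is a function of the form
\[
\prod_{s\in\Omega}w_s(y_{1,s},\dots,y_{m,s}),\qquad\text{where }w_s\colon\Lambda^m\to\C\text{ and }|w_s|\leq1.
\]
Fixing some of the rows turns a product test into a product test of the other rows. Call a signed measure $\Delta$ on $\Lambda^\Omega$ \emph{$\lambda$-small} if, for every $m$, the integral of every product test against $\Delta^{\otimes m}$ has absolute value at most $\lambda^m$.

Let $X_{ij}\leq\Gamma$ be the group of elementary matrices $I+ce_{ij}$, for $i\neq j$. The groups $X_{12}$ and $X_{23}$ generate a Heisenberg group $\Gamma_1$ of order $q^3$, whose centre and commutator subgroup are both $Z=X_{13}$. The irreducible complex representations of $\Gamma_1$ have dimension $1$ or $q$. Recall also that the twelve groups $X_{ij}$ generate $\Gamma$, and that all transvections are conjugate in $\Gamma$.

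\begin{lemma}\label{lem:char}
Let $\chi$ be a nontrivial irreducible character of $\Gamma$, and let $\gamma=\chi(z)/\chi(I)$ for a transvection $z$. Then $(1-1/q)|\gamma|\leq21/q$.
\end{lemma}
\begin{proof}
We measure dimensions as fractions of $\chi(I)$. A subgroup of order $h$ whose nonidentity elements are transvections has a fixed space of dimension $\gamma+(1-\gamma)/h$. Each $X_{ij}$ is such a subgroup with $h=q$, and two of them in the same row or column generate one with $h=q^2$. So the fixed spaces of two such groups meet in a subspace of codimension at most $2/q$ in each.

List the twelve groups so that each after the first shares a row or column with an earlier one, and intersect their fixed spaces in turn. Every step loses at most $2/q$, and the result is zero. Hence $0\leq\gamma+(1-\gamma)/q\leq22/q$.
\end{proof}

\begin{lemma}\label{lem:mix}
The signed measure $\mu-\upsilon$ is $e^{-50k^2}$-small.
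\end{lemma}
\begin{proof}
We move from $\mu$ to $\upsilon$ in $2k$ steps, so that each difference of consecutive distributions is $\lambda$-small for $\lambda=5/\sqrt q$. The first $k$ steps are the Heisenberg mixing argument of~\cite{akln}. The last $k$ steps are the reason for working in the larger group $\Gamma$. All $L^2$ norms refer to uniform probability measures.

\textit{Inserting elements of $Z$.} For each of the $k$ linear maps $\ell\colon\Omega\to\F_2$, take an independent uniform $\zeta_\ell\in Z$. For a set $L$ of such maps, consider the distribution of
\begin{equation}\label{eq:hybrid}
y_s(t)=f(t)\,z_s\,g(t+s),\qquad\text{where }z_s=\prod_{\ell\in L:\ \ell(s)=0}\zeta_\ell.
\end{equation}
For $L=\emptyset$ this is $\mu$. We add the maps to $L$ one at a time.

Consider the step that adds $\ell$. Take independent uniform $a_0,a_1,b_0,b_1\in\Gamma_1$, and replace $f(t)$ by $f(t)a_{\ell(t)}$ and $g(t)$ by $b_{\ell(t)}g(t)$. This does not change the distribution. Put $u=(u_0,u_1)=(a_0b_0,a_1b_1)$ and $v=(v_0,v_1)=(a_0b_1,a_1b_0)$. Since $Z$ is central in $\Gamma_1$, before the step we have
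\[
y_s(t)=\begin{cases}f(t)\,u_{\ell(t)}\,z_s\,g(t+s)&\text{if }\ell(s)=0,\\ f(t)\,v_{\ell(t)}\,z_s\,g(t+s)&\text{if }\ell(s)=1.\end{cases}
\]
The step replaces $u$ by $(u_0\zeta_\ell,u_1\zeta_\ell)$ in the first line and leaves the second alone. Moreover $v=(u_0c,u_1c^{-1})$, where $u_0$, $u_1$ and $c=b_0^{-1}b_1$ are independent and uniform. Define operators on $L^2(\Gamma_1^2)$ by
\[
Kw(u)=\E_{c\in\Gamma_1}w(u_0c,u_1c^{-1}),\qquad Pw(u)=\E_{\zeta\in Z}w(u_0\zeta,u_1\zeta).
\]

Take $m$ rows, and fix $f$, $g$ and the earlier $\zeta$'s in each. A product test becomes the product of a function $\alpha$ of the $m$ pairs $u$ and a function $\beta$ of the $m$ pairs $v$, with $|\alpha|,|\beta|\leq1$. Its integral against the $m$th tensor power of the difference is $\E[\alpha\cdot((I-P)K)^{\otimes m}\beta]$. So the difference is $\|(I-P)K\|$-small.

Decompose the right regular representation of $\Gamma_1^2$ into irreducibles $\rho\otimes\rho'$. On such a summand $K$ acts as $\E_c\,\rho(c)\otimes\rho'(c^{-1})$. By Schur orthogonality this is zero unless $\rho\cong\rho'$, in which case it is the swap of the two factors divided by $\dim\rho$. The projection $P$ acts as $0$ or $I$, and it acts as $I$ if $\rho$ and $\rho'$ are one-dimensional. Thus $\|(I-P)K\|\leq1/q\leq\lambda$.

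After these $k$ steps, the $z_s$ in~\eqref{eq:hybrid} are independent and uniform in $Z\cong\F_q$. Indeed, the $\F_q$-span of the functions $s\mapsto\mathbf 1[\ell(s)=0]$ contains the constant function, hence all the functions $(-1)^{\ell(s)}$. As $q$ is odd, these form a basis of $\F_q^\Omega$.

\textit{Decoupling.} We now replace the $y_s$, one at a time, by independent uniform elements of $\Lambda$. For the step that replaces $y_s$, write $g_s(t)=g(t+s)$ and define $T\colon L^2(\Lambda)\to L^2(\Lambda^2)$ by
\[
Tw(f,g)=\E_{z\in Z}\,w(fzg_s)-\E w.
\]
The other columns do not depend on $z_s$. So the integral of a product test against the $m$th tensor power of the difference is at most $\E|T^{\otimes m}w_s|\leq\|T\|^m$ in absolute value.

The operator $T$ annihilates constants. If $\E w=0$, then
\[
\|Tw\|^2=\E\,w(y)\overline{w(fzf^{-1}y)},
\]
where $y,f\in\Lambda$ and $z\in Z$ are independent and uniform. The distribution of $fzf^{-1}$ is invariant under conjugation in $\Lambda$. So convolution with it acts on the isotypic component of $\bigotimes_{t}\chi_t$ as the scalar
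\[
\E_{z\in Z}\prod_{t\in\Omega}\frac{\chi_t(z)}{\chi_t(I)}.
\]
If some $\chi_t$ is nontrivial, this has absolute value at most $22/q$ by Lemma~\ref{lem:char}. Hence $\|T\|\leq\lambda$.

\textit{Combining the steps.} We have written $\mu-\upsilon=\Delta_1+\dots+\Delta_{2k}$, where each $\Delta_j$ is $\lambda$-small and has total variation norm at most $2$. Expand $(\mu-\upsilon)^{\otimes m}$ into $(2k)^m$ terms. In each term, some $\Delta_j$ occupies at least $m/(2k)$ rows. Integrating over those rows first bounds the term by $2^m\lambda^{m/(2k)}$. Finally, $\lambda\leq e^{-102k^3}$, so $4k\lambda^{1/(2k)}\leq e^{-50k^2}$.
\end{proof}

\subsection{The lower bound}
We use the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel~\cite[Corollary 3.3]{sbt}, in the case of the Frobenius norm $\|\cdot\|_F$. It states that for Hermitian matrices $H_1,\dots,H_k$,
\begin{equation}\label{eq:sbt}
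\log\tr\exp\Bigl(\sum_sH_s\Bigr)\leq\int_{-\infty}^\infty\log\Bigl\|\prod_s\exp\Bigl(\frac{1+\mathrm i\theta}2H_s\Bigr)\Bigr\|_F^2\,\beta_0(\theta)\,d\theta,
\end{equation}
where $\beta_0(\theta)=\frac\pi2(1+\cosh\pi\theta)^{-1}$ is a probability density.

\begin{prop}\label{prop:half}
Let $\F$ have characteristic zero, let $n\geq1$, and let $R\leq e^{kn/25}$. Every arrangement in $\F^R$ accepts the labels of fewer than half of the vertices of $G_k^{\boxtimes n}$.
\end{prop}
\begin{proof}
An arrangement is defined over a finitely generated subfield, which embeds in $\C$, and acceptance is determined by ranks. So we may take $\F=\C$. Suppose that at least half of the labels are accepted. Lemma~\ref{lem:proj} gives projections $\Pi_{i,s}(y)$, for $(i,s,y)\in[n]\times\Omega\times\Lambda$, whose average is at most $\frac35I$. Since $T_{(f,g)}=S_{(-f,g)}$, both alternatives of that lemma have the same consequence: for an array $(y_{i,s})$ drawn from $\mu^{\otimes n}$, the $kn$ projections $\Pi_{i,s}(y_{i,s})$ fix a common unit vector $a$ with probability at least $1/4$.

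Put
\[
B_{i,s}(y)=\Pi_{i,s}(y)-\E_{y'\in\Lambda}\Pi_{i,s}(y'),\qquad H_s=\frac12\sum_{i=1}^nB_{i,s}(y_{i,s}).
\]
Each $B_{i,s}$ has mean zero and operator norm at most $1$. When $a$ exists, $a^*(\sum_sH_s)a\geq\frac12kn(1-\frac35)=kn/5$. So the expectation of $\tr\exp(\sum_sH_s)$ is at least $\frac14e^{kn/5}$. Number the elements of $\Omega$ from $1$ to $k$. By~\eqref{eq:sbt} and Jensen's inequality, there is a real $\theta$ such that
\begin{equation}\label{eq:large}
\int\Psi\,d\mu^{\otimes n}\geq\tfrac14e^{kn/5},\qquad\text{where }\Psi=\|K_1\cdots K_k\|_F^2\text{ and }K_s=\exp\Bigl(\frac{1+\mathrm i\theta}2H_s\Bigr).
\end{equation}
Note that $K_s$ depends only on column $s$, and that $K_s^*K_s=e^{H_s}$. We bound the same integral from above, using
\[
\mu^{\otimes n}=\sum_{J\subseteq[n]}(\mu-\upsilon)^{\otimes J}\otimes\upsilon^{\otimes([n]\setminus J)}.
\]

\textit{Terms with $|J|\leq n/50$.} Fix the rows in $J$ arbitrarily, and let the others be uniform. The $K_s$ are then independent. Taking expectations from the middle of $\Psi=\tr(K_k^*\cdots K_1^*K_1\cdots K_k)$ outwards gives $\E\Psi\leq R\prod_s\|\E e^{H_s}\|$.

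Expand $e^{H_s}$ as a power series in the noncommuting matrices $B_{i,s}(y_{i,s})$. A word in which some $i\notin J$ occurs exactly once has expectation zero, and every other word has norm at most $1$. Summing the coefficients of the latter words, we obtain
\[
\|\E e^{H_s}\|\leq e^{|J|/2}\bigl(e^{1/2}-\tfrac12\bigr)^{n-|J|}\leq e^{0.01n}e^{0.14n}.
\]
Since $(\mu-\upsilon)^{\otimes J}$ has total variation norm at most $2^{|J|}$, these terms together contribute at most $3^nRe^{0.15kn}\leq3^ne^{0.19kn}$.

\textit{Terms with $|J|>n/50$.} We have $\|K_s\|^2\leq e^{n/2}$. Writing out the trace in matrix entries shows that $\Psi$ is $e^{kn/2}$ times a sum of at most $R^{2k}$ product tests. Fix the rows outside $J$ and apply Lemma~\ref{lem:mix}. These terms together contribute at most $2^ne^{kn/2}R^{2k}e^{-k^2n}\leq1$.

Comparing with~\eqref{eq:large}, we find $\frac14e^{0.2kn}\leq3^ne^{0.19kn}+1$. This is false, because $e^{0.01k}>100$.
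\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The upper bound is Proposition~\ref{prop:small}. The lower bound follows from Proposition~\ref{prop:half} and Observation~\ref{obs:arr}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $k$ be the largest power of two with $k^5\leq\log N$. For a large constant $C$, let $n$ be the largest integer with $2kn/25+Ck^4\leq\log N$, and put $R=\lfloor e^{kn/25}\rfloor$. Then $n=O(k^4)$ and $R=N^{1/2-o(1)}$.

Since $|\Lambda|=e^{O(k^4)}$, the graph $G_k^{\boxtimes n}$ has $L=e^{O(k^8)}$ vertices, and its labels lie on a set $Y$ of size $e^{O(k^4)}$. If $C$ is large enough, Lemma~\ref{lem:count} shows that arrangements in dimension $R$ accept fewer than $2^N$ different sets of vertices. By Proposition~\ref{prop:half}, each set that arises in characteristic zero contains fewer than half of the vertices. So with positive probability, none of these sets contains all of $N$ independent uniformly random vertices.

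Let $G$ be the subgraph induced by such a sample. By Observation~\ref{obs:arr}(1), $\ham(G;\F)>R$ for every $\F$ of characteristic zero. On the other hand, $\hf(G;\F)\leq(2k)^n=N^{o(1)}$. If the sample has repetitions, add a disjoint clique to reach $N$ vertices.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The following questions are not settled by our arguments.
\begin{itemize}[leftmargin=*,itemsep=4pt]
\item Is $\hf(G;\F)<\lim_n\ham(G^{\boxtimes n};\F)^{1/n}$ for some $G$ when $\F$ has nonzero characteristic? We expect so, but have not proved it. Lemma~\ref{lem:forster} needs an inner product, and the counting in Proposition~\ref{prop:lower} gives no exponential growth along the powers of a fixed graph.

\item How large can $\ham(G;\F)/\hf(G;\F)$ be for a graph on $N$ vertices? It is at most $N$. We have shown that it can be $N^{1/8-o(1)}$ over every field and $N^{1/2-o(1)}$ in characteristic zero. The factor $R^2$ in Lemma~\ref{lem:count} stops our method at $\sqrt N$.

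\item The graphs in Theorems~\ref{thm:all} and~\ref{thm:sqrt} are chosen at random, whereas those of Bukh and Cox are explicit. In characteristic zero, the powers of $G_k$ are explicit graphs with a polynomial gap. Are there explicit graphs with such a gap over every field?

\item Is $\lim_n\ham(G^{\boxtimes n};\F)^{1/n}$ bounded by some function of $\hf(G;\F)$? In characteristic zero, Theorem~\ref{thm:powers} shows that such a function must grow at least exponentially.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{am} M.~Alishahi and F.~Meunier. Topological bounds for graph representations over any field. arXiv:1909.06823.
\bibitem{abgmm} N.~Alon, I.~Balla, L.~Gishboliner, A.~Mond, and F.~Mousset. The minrank of random graphs over arbitrary fields. arXiv:1809.01873.
\bibitem{akln} R.~Anselm, S.~Kundu, O.~Lalonde, and A.~Nayak. An exponential separation between entanglement-assisted and unassisted one-way quantum communication. arXiv:2610.02099.
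\bibitem{arkhipov} A.~Arkhipov. Extending and characterizing quantum magic games. arXiv:1209.3819.
\bibitem{barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134, 1998.
\bibitem{blasiak} A.~Blasiak. \emph{A graph-theoretic approach to network coding}. PhD thesis, Cornell University, 2013.
\bibitem{bc} B.~Bukh and C.~Cox. On a fractional version of Haemers' bound. \emph{IEEE Trans. Inform. Theory}, 65, 2019.
\bibitem{ddz} J.~van Dobben de Bruyn, R.~van Dobben de Bruyn, and P.~Zeman. Mermin--Peres magic rectangles modulo odd primes. arXiv:2609.20746.
\bibitem{forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.}, 65, 2002.
\bibitem{frembs} M.~Frembs. A complete classification of the existence of finite-dimensional quantum solutions to inconsistent linear constraint systems. arXiv:2609.16490.
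\bibitem{haemers78} W.~Haemers. An upper bound for the Shannon capacity of a graph. \emph{Colloq. Math. Soc. J\'anos Bolyai}, 25, 1978.
\bibitem{haemers79} W.~Haemers. On some problems of Lov\'asz concerning the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory}, 25, 1979.
\bibitem{haviv} I.~Haviv. Topological bounds on the dimension of orthogonal representations of graphs. arXiv:1811.11488.
\bibitem{hts} S.~Hu, I.~Tamo, and O.~Shayevitz. A bound on the Shannon capacity via a linear programming variation. arXiv:1804.05529.
\bibitem{lovasz} L.~Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory}, 25, 1979.
\bibitem{ls} E.~Lubetzky and U.~Stav. Non-linear index coding outperforming the linear optimum. arXiv:0806.1919.
\bibitem{mermin} N.~D. Mermin. Simple unified form for the major no-hidden-variables theorems. \emph{Phys. Rev. Lett.}, 65, 1990.
\bibitem{nelson} P.~Nelson. Almost all matroids are nonrepresentable. \emph{Bull. London Math. Soc.}, 50, 2018.
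\bibitem{peeters} R.~Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. \emph{Combinatorica}, 16, 1996.
\bibitem{peres} A.~Peres. Incompatible results of quantum measurements. \emph{Phys. Lett. A}, 151, 1990.
\bibitem{rbg} L.~R\'onyai, L.~Babai, and M.~K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.}, 14, 2001.
\bibitem{sbt} D.~Sutter, M.~Berta, and M.~Tomamichel. Multivariate trace inequalities. \emph{Comm. Math. Phys.}, 352, 2017.
\end{thebibliography}

\end{document}
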